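\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\operatorname{CAT}}

\title{Finite polygonal complexes with prescribed links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

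\begin{abstract}
We solve the existence problem for finite complexes of $k$-gons, $k\geq 5$, in which an arbitrary biregular bipartite graph is prescribed as the link at each of the $k$ corners. The only obstruction is that the two links at the ends of a side must give that side the same thickness. The same holds for $k=4$ when one of the links has no $4$-cycle. The links need not have any symmetry, and they need not be related to each other. It follows that every compatible choice of finite generalized polygons at the corners of a hyperbolic Coxeter polygon with at least four sides is realized by a Fuchsian building with a uniform lattice. It also follows that finite $(k,L)$-complexes exist for every regular bipartite graph $L$ and every odd $k\geq 5$. For regular graphs that are not bipartite, we construct such complexes for all $k$ above a bound depending only on the chromatic number.
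\end{abstract}

\section{Introduction}

A two-dimensional complex is described locally by the shape of its faces and the links of its vertices. Given an integer $k$ and a finite graph $L$, a \emph{$(k,L)$-complex} is a polygonal complex whose faces are $k$-gons and whose vertex links are all isomorphic to $L$. Surfaces tiled by $k$-gons are the case where $L$ is a cycle. When $L$ is a generalized polygon, one is led to Euclidean and hyperbolic buildings. We refer to \cite{FHT} for a survey of these complexes and of the problem of finding lattices acting on them.

Infinite examples are plentiful. Ballmann and Brin \cite{BB} build non-positively curved $(k,L)$-complexes by growing them outwards from a vertex, with free choices at each step; see also \cite{Hag}, and \cite{Wee} for $k=3$. This procedure gives no control on the automorphism group, and so it does not tell whether a \emph{finite} $(k,L)$-complex exists.

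For even $k\geq 4$ the answer is classical. Take the Coxeter group with one generator for each vertex of $L$ and a relation $(uv)^{k/2}=1$ for each edge $uv$. It acts cocompactly on the $2$-skeleton of its Davis complex, which is a $(k,L)$-complex, and it is virtually torsion-free \cite{Dav}. Each edge of this complex is reversed by a reflection, and the boundary of a face alternates between two generators. Nothing of this kind is available for odd $k$. The finite examples with odd $k$ that we know of depend on special features of the link. These include large automorphism groups, used through complexes of groups \cite{Swi}, and the combinatorics of projective planes \cite{Vdo03}.

A similar difficulty appears, for either parity of $k$, if different links are prescribed at different corners of the face. This is the natural setting for Fuchsian buildings. Cocompact examples were constructed by Bourdon \cite{Bou97,Bou00}, Gaboriau and Paulin \cite{GP} and Vdovina \cite{Vdo02,Vdo03}, from polygons of groups, from reflections or from polygonal presentations.

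In this paper we remove all assumptions of symmetry. An \emph{$(a,b)$-graph} is a bipartite graph in which the vertices of the first class have valence $a$ and those of the second class have valence $b$. Our main result is the following.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $k\geq 4$. For $i\in\Z/k$, let $q_i\geq 2$ and let $L_i$ be a finite connected simple $(q_i,q_{i+1})$-graph. If $k=4$, assume that some $L_i$ has no $4$-cycle. Then there are arbitrarily large finite connected complexes of $k$-gons in which the links at the consecutive corners of every face are $L_0,\dots,L_{k-1}$.
\end{maintheorem}

The hypothesis on the valences says only that the two ends of an edge see the same number of faces. Taking all the $L_i$ equal gives finite $(k,L)$-complexes for every regular bipartite $L$ and every $k\geq 5$. Taking generalized polygons gives the next statement.

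\begin{maincorollary}[Corollary~\ref{cor:buildings}]
Let $R$ be a compact hyperbolic polygon with $k\geq 4$ sides and angles $\pi/m_i$, where the $m_i\geq 2$ are integers. For $i\in\Z/k$, let $L_i$ be a finite thick generalized $m_i$-gon with valences $(q_i,q_{i+1})$. Then there is a Fuchsian building with chamber $R$ and links $L_0,\dots,L_{k-1}$ that admits a torsion-free uniform lattice.
\end{maincorollary}

The method also applies to links that are not bipartite, provided that the faces are large enough.

\begin{maintheorem}[Theorem~\ref{thm:nonbip}]\label{thm:C}
Let $L$ be a finite connected simple regular graph of valence at least $2$ and chromatic number $\chi$. For every $k\geq 8\max(\chi,5)^2$ there are arbitrarily large finite connected $(k,L)$-complexes.
\end{maintheorem}

The proofs start by cutting every face into two parts. A finite complex made of only one kind of part is easy to build, because nothing has to close up. Its boundary is a finite graph. We then have two complexes whose boundaries have the same universal cover but are otherwise unrelated, and we need to make these boundaries isomorphic. We regard all their fundamental groups as subgroups of one free product $\Z/a*\Z/b$. The malnormal special quotient theorem of Wise \cite{Wis} then gives finite quotients whose kernels meet all the boundary groups in the same subgroup of $\Z/a*\Z/b$. The corresponding covers can be glued.

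Three cases are not settled here: triangles, quadrilaterals all of whose links contain $4$-cycles, and non-bipartite links when $k$ is odd and small compared with $\chi$. We return to them in Section~\ref{sec:comparison}.

The paper is organized as follows. Section~\ref{sec:prelim} sets up the combinatorial description of complexes and states the results from geometric group theory that we use. In Section~\ref{sec:covers} we construct covers in which the preimage of a given subgraph is prescribed. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:A} and its application to buildings. Theorem~\ref{thm:C} is proved in Section~\ref{sec:nonbip}. In Section~\ref{sec:context} we compare the construction with earlier ones and extend it to several links of each type.

\section{Preliminaries}\label{sec:prelim}

Graphs may have multiple edges unless they are called simple. Covers are surjective but need not be connected.

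\subsection{Polygonal complexes}

A \emph{polygonal complex} is obtained from a graph by attaching polygons, called \emph{faces}, along closed edge paths. We allow edges that lie in no face. The \emph{link} of a vertex $v$ is the graph with one vertex for each end of an edge at $v$ and one edge for each corner of a face at $v$.

An $(a,b)$-graph $L$ comes with an ordered bipartition $(L^-,L^+)$, where the vertices in $L^-$ have valence $a$ and those in $L^+$ have valence $b$. Isomorphisms of $(a,b)$-graphs preserve the two classes. We always assume $a,b\geq 2$.

\begin{definition}
A \emph{local datum of length $k$} is a family $(L_i)_{i\in\Z/k}$, where $L_i$ is a finite connected simple $(q_i,q_{i+1})$-graph and $q_i\geq 2$.

A polygonal complex \emph{realizes} this datum if its vertices and edges have types in $\Z/k$ such that:
\begin{enumerate}[label=(\roman*)]
\item the boundary of every face reads $e_0,v_0,e_1,v_1,\dots,e_{k-1},v_{k-1}$, where the edge $e_i$ and the vertex $v_i$ have type $i$;
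\item the link of every vertex of type $i$ is isomorphic to $L_i$, with $L_i^-$ corresponding to the edges of type $i$ and $L_i^+$ to the edges of type $i+1$.
\end{enumerate}
\end{definition}

\subsection{Assemblies}\label{sec:assemblies}

We build complexes by starting from their links.

\begin{definition}
Consider a finite disjoint union of finite connected simple graphs, all of whose valences are at least $2$. Call its components \emph{pieces}, its vertices \emph{germs} and its edges \emph{corners}.

An \emph{assembly} $A$ on these pieces consists of a set of disjoint pairs $\{h,h'\}$ of distinct germs and, for each pair, a bijection between the corners at $h$ and the corners at $h'$. Germs that belong to no pair are \emph{free}.
\end{definition}

A corner has two ends, and the bijections join some of these ends in pairs. The corners therefore line up into \emph{cycles}, and into \emph{chains} that terminate at free germs. The \emph{length} of a cycle or chain is its number of corners. The \emph{boundary} $\partial A$ is the graph whose vertices are the free germs and whose edges are the chains. A free germ has the same valence in $\partial A$ as in its piece.

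The \emph{realization} $|A|$ is the following polygonal complex.
\begin{itemize}
\item It has a vertex for each piece, an edge for each pair of germs, and a copy of the graph $\partial A$.
\item For each free germ $h$, it has an edge joining the piece of $h$ to the vertex $h$ of $\partial A$.
\item It has an $n$-gon for each cycle of length $n$, attached along the edges that the cycle crosses.
\item It has an $(n+2)$-gon for each chain of length $n$. One side is the corresponding edge of $\partial A$. The other sides run along the edges of the two terminal germs and the $n-1$ edges that the chain crosses.
\end{itemize}
The link of the vertex of a piece is that piece. The link of a vertex $h$ of $\partial A$ is a star, whose centre is the edge from $h$ to its piece and whose leaves are the edges of $\partial A$ at $h$. A finite cover of $|A|$ is the realization of an assembly with the same kinds of pieces and the same lengths of chains and cycles. We call this assembly a \emph{cover} of $A$.

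\subsection{Negative curvature and special groups}

Suppose that the faces of a finite polygonal complex $Z$ are convex hyperbolic polygons, glued by isometries of their sides. Give each edge of a link the angle of the corresponding corner as its length. Then $Z$ is locally $\CAT(-1)$ if and only if every embedded cycle in every link has length at least $2\pi$ \cite[Chapter II.5]{BH}. In that case each component of $Z$ has a $\CAT(-1)$ universal cover and a hyperbolic fundamental group.

We call a subgraph $B$ of the $1$-skeleton \emph{locally convex} if, at every vertex, any two distinct ends of edges of $B$ are at distance at least $\pi$ in the link. Reduced edge paths in $B$ are then local geodesics. Hence the components of $B$ are $\pi_1$-injective, and they lift to convex trees in the universal cover.

A group is \emph{virtually special} if it has a subgroup of finite index that is the fundamental group of a compact special cube complex \cite{HW}. Such groups are residually finite. Finitely generated free groups are examples.

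\begin{theorem}[Agol \cite{Ago}]\label{thm:agol}
A hyperbolic group that acts properly and cocompactly on a $\CAT(0)$ cube complex is virtually special.
\end{theorem}

Subgroups $H_1,\dots,H_n$ of a group $G$ form a \emph{malnormal family} if $gH_ig^{-1}\cap H_j\neq\{1\}$ implies $i=j$ and $g\in H_i$. The next statement combines two known results. Part (a) is Wise's malnormal special quotient theorem \cite{Wis}; see also \cite{AGM}. Part (b) is the Dehn filling theorem of Osin \cite{Osi} and Groves and Manning \cite{GM}. It applies because a hyperbolic group is hyperbolic relative to any malnormal family of quasiconvex subgroups \cite{Bow}.

\begin{theorem}\label{thm:msqt}
Let $G$ be a virtually special hyperbolic group, and let $H_1,\dots,H_n$ be a malnormal family of quasiconvex subgroups. Let $N_i\unlhd H_i$ be subgroups of finite index, and let $\overline G$ be the quotient of $G$ by the normal closure of $N_1\cup\dots\cup N_n$.
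\begin{enumerate}[label=(\alph*)]
\item There are subgroups $\dot H_i\leq H_i$ of finite index, independent of the $N_i$, such that $\overline G$ is hyperbolic and virtually special whenever $N_i\leq \dot H_i$ for all $i$.
\item There is a finite set $S\subseteq G\setminus\{1\}$, independent of the $N_i$, such that all the maps $H_i/N_i\to\overline G$ are injective whenever $N_i\cap S=\varnothing$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:quotient}
For $G$ and $H_1,\dots,H_n$ as in Theorem~\ref{thm:msqt}, there are subgroups $H_i'\leq H_i$ of finite index with the following property. If $N_i\unlhd H_i$ has finite index and $N_i\leq H_i'$ for all $i$, then $G$ has a normal subgroup $K$ of finite index with $K\cap H_i=N_i$ for all $i$.
\end{corollary}

\begin{proof}
Since $G$ is residually finite, we can choose $H_i'\leq \dot H_i$ of finite index and disjoint from $S$. Then $\overline G$ is residually finite and contains the finite groups $H_i/N_i$. Choose a finite quotient of $\overline G$ in which all of these groups embed, and let $K$ be the kernel of the induced map on $G$.
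\end{proof}

\section{Covers with prescribed subgraphs}\label{sec:covers}

In this section we fix $a,b\geq 2$ and set
$$\Lambda=\langle s\rangle*\langle t\rangle\cong \Z/a*\Z/b .$$
Let $T$ be the Bass--Serre tree of $\Lambda$. Its edge set is $\Lambda$, and its vertex classes are $T^-=\Lambda/\langle s\rangle$ and $T^+=\Lambda/\langle t\rangle$.

\subsection{Biregular graphs}

If $H\leq\Lambda$ is torsion-free and of finite index, then $H\backslash T$ is a finite connected $(a,b)$-graph with fundamental group $H$. The converse is an elementary case of Leighton's theorem \cite{Lei}.

\begin{lemma}\label{lem:leighton}
Every finite connected $(a,b)$-graph $B$ is isomorphic to $H\backslash T$ for some torsion-free subgroup $H\leq\Lambda$ of finite index.
\end{lemma}

\begin{proof}
Choose a cyclic order on the edges at each vertex of $B$. Let $s$ send an edge to the next one around its endpoint in $B^-$, and let $t$ do the same around its endpoint in $B^+$. This defines a right action of $\Lambda$ on the edges, which is transitive because $B$ is connected. Let $H$ be the stabilizer of an edge.

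The vertices of $B$ are the orbits of $\langle s\rangle$ and of $\langle t\rangle$ on $H\backslash\Lambda$, so $B\cong H\backslash T$. These orbits have sizes $a$ and $b$ respectively. Hence $H$ meets every conjugate of $\langle s\rangle$ and of $\langle t\rangle$ trivially, and so it is torsion-free.
\end{proof}

\subsection{Finite covers}

The following proposition turns common covers of graphs into covers of the complexes that contain them. Neither $Z$ nor $B$ is assumed to be connected.

\begin{proposition}\label{prop:covers}
Let $Z$ be a finite locally $\CAT(-1)$ polygonal complex whose components have virtually special fundamental groups. Let $B\subseteq Z$ be a locally convex subgraph that is an $(a,b)$-graph. Then there is a torsion-free subgroup $\Lambda_0\leq\Lambda$ of finite index with the following property.

For every normal subgroup $N\unlhd\Lambda$ of finite index with $N\leq\Lambda_0$, there is a finite cover of $Z$ in which every component of the preimage of $B$ is isomorphic to $N\backslash T$.
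\end{proposition}

\begin{proof}
We may treat the components of $Z$ separately and then intersect the resulting subgroups $\Lambda_0$. Components that do not meet $B$ need no attention. So assume that $Z$ is connected, and let $B_1,\dots,B_n$ be the components of $B$, with $n\geq 1$.

Set $G=\pi_1(Z)$. Choose a lift $\widetilde B_i$ of each $B_i$ to the universal cover, and let $H_i\cong\pi_1(B_i)$ be its stabilizer. The group $H_i$ acts cocompactly on the convex tree $\widetilde B_i$, so it is quasiconvex.

We claim that the $H_i$ form a malnormal family. Let $x\neq 1$ lie in $gH_ig^{-1}\cap H_j$. As $G$ acts freely and cocompactly on a $\CAT(-1)$ space, $x$ is a hyperbolic isometry with a unique axis. Both $g\widetilde B_i$ and $\widetilde B_j$ are convex trees preserved by $x$, so both contain this axis. They are components of the preimage of $B$, so they coincide. Thus $i=j$ and $g\in H_i$.

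By Lemma~\ref{lem:leighton}, we can identify each $H_i$ with a torsion-free subgroup of finite index in $\Lambda$, in such a way that $B_i\cong H_i\backslash T$. Let $H_i'\leq H_i$ be given by Corollary~\ref{cor:quotient}, and define $\Lambda_0=H_1'\cap\dots\cap H_n'$, the intersection being taken in $\Lambda$.

Now let $N$ be as in the statement. For each $i$, it is a normal subgroup of finite index in $H_i$ and is contained in $H_i'$. Let $N_i\leq G$ be the corresponding subgroup of $H_i\leq G$. There is a normal subgroup $K\unlhd G$ of finite index with $K\cap H_i=N_i$ for all $i$. In the associated regular cover of $Z$, the deck group permutes the components above $B_i$ transitively. One of these components is $N_i\backslash\widetilde B_i\cong N\backslash T$, and therefore all of them are isomorphic to $N\backslash T$.
\end{proof}

\section{Main theorem}\label{sec:main}

We now prove Theorem~\ref{thm:A}, in the following more precise form.

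\begin{theorem}\label{thm:main}
Let $(L_i)_{i\in\Z/k}$ be a local datum. Assume that $k\geq 5$, or that $k=4$ and some $L_i$ has no $4$-cycle. Then there is a finite connected polygonal complex $X$ such that:
\begin{enumerate}
\item $X$ realizes the datum;
\item $X$ is locally $\CAT(-1)$, and $\pi_1(X)$ is infinite, hyperbolic and virtually special;
\item $X$ has arbitrarily large finite connected covers in which all faces are embedded.
\end{enumerate}
\end{theorem}

We fix a convex hyperbolic $k$-gon $P$ with sides $e_i$ and vertices $v_i$, where $e_i$ joins $v_{i-1}$ to $v_i$. If $k\geq 5$, we take $P$ to be right-angled. If $k=4$, we shift the indices so that $L_1$ has no $4$-cycle, and we give $P$ the angle $\pi/3$ at $v_1$ and right angles elsewhere. As the $L_i$ are simple and bipartite, in both cases
\begin{equation}\label{eq:angles}
\operatorname{girth}(L_i)\cdot\angle_{v_i}(P)\geq 2\pi\quad\text{for all } i,
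\qquad\text{and}\qquad
\angle_{v_{-1}}(P)=\angle_{v_0}(P)=\pi/2 .
\end{equation}
We also set $a=q_{-1}$ and $b=q_1$.

The side $e_0$ plays a special role. In Section~\ref{sec:cap} we assemble the links away from $e_0$, and in Section~\ref{sec:base} the two links at its ends. Sections~\ref{sec:partial} and~\ref{sec:closing} glue the results together.

Let $M$ be a common multiple of the numbers of edges of the $L_i$. For each $i$, take as many copies of $L_i$ as are needed to have $M$ corners in total. The copies of $L_i^+$ then contain $M/q_{i+1}$ germs, and so do the copies of $L_{i+1}^-$. All of these germs have valence $q_{i+1}$. Hence the first set can be paired with the second, and bijections between the corners can be chosen. We refer to any such choice as \emph{joining $L_i$ to $L_{i+1}$}.

\subsection{The cap}\label{sec:cap}

Take the copies of $L_1,\dots,L_{k-2}$, and join $L_i$ to $L_{i+1}$ for $1\leq i\leq k-3$. The resulting assembly has no cycles. Each chain has length $k-2$ and runs from a germ in a copy of $L_1^-$ to a germ in a copy of $L_{k-2}^+$.

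Let $C$ be a component of its realization; we call it the \emph{cap}. Every face of $C$ is a $k$-gon. We identify it with $P$ so that its corner with link $L_i$ is $v_i$ and its boundary side is $e_0$. This assigns types to the vertices and edges of $C$. The boundary $\partial C$ is an $(a,b)$-graph, whose first class consists of the vertices of type $-1$ and whose second class consists of the vertices of type $0$.

\begin{lemma}\label{lem:cap}
The cap is locally $\CAT(-1)$, its boundary is locally convex, and its fundamental group is free.
\end{lemma}

\begin{proof}
The link of a vertex outside $\partial C$ is one of the $L_i$, so the link condition holds there by \eqref{eq:angles}. The link of a vertex of $\partial C$ is a star with edges of length $\pi/2$. It has no cycle, and its leaves are at distance $\pi$ from each other. Finally, every face has a side that lies in no other face, so $C$ collapses onto a graph.
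\end{proof}

\subsection{The base graph}\label{sec:base}

Take the copies of $L_{-1}$ and $L_0$, and join $L_{-1}$ to $L_0$. Let $Y$ be the graph whose vertices are the pieces and whose edges are the pairs of germs. After discarding some pieces, we may assume that $Y$ is connected. The edges of $Y$ will be the edges of type $0$, and we give them the length of $e_0$.

Write $L_y$ for the piece of a vertex $y$. Its paired germs are the ends of the edges of $Y$ at $y$, and they form one class of the bipartition of $L_y$. Its free germs form the other class.

Let $W$ be the boundary of this assembly. It is an $(a,b)$-graph, whose first class consists of the germs in the copies of $L_{-1}^-$. We call the components of $W$ \emph{walls}. Every chain has length two, so it crosses exactly one edge of $Y$. Sending a free germ to its piece, and a chain to the edge it crosses, defines a map of graphs
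$$\varphi\colon W\to Y .$$

A finite cover $Y'\to Y$ determines a cover of the assembly. Its boundary is the fibre product $W'=W\times_Y Y'$, and we denote the corresponding map by $\varphi'\colon W'\to Y'$.

\begin{lemma}\label{lem:embedded}
After replacing $Y$ by a finite connected cover, we may assume that $\varphi$ is injective on each wall.
\end{lemma}

\begin{proof}
The edges of $W$ at a free germ $w$ of $L_y$ correspond to the corners $wu$ of $L_y$. The map $\varphi$ sends the edge of $wu$ to the edge of $Y$ with end $u$. Since $L_y$ is simple, distinct corners at $w$ give distinct germs $u$. So $\varphi$ is an immersion.

By Marshall Hall's theorem \cite[Theorem 6.1]{Sta}, each wall $W_j$ lifts to an embedding into a finite connected cover $Y_j$ of $Y$. Let $Y'\to Y$ be a finite connected regular cover that factors through all the $Y_j$. The preimage in $Y'$ of the embedded copy $W_j\subseteq Y_j$ is a union of components of $W_j\times_Y Y'$, and these components embed in $Y'$. The deck group is transitive on the components of $W_j\times_YY'$, so all of them embed.
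\end{proof}

From now on $Y$ is fixed as in Lemma~\ref{lem:embedded}, with walls $W_1,\dots,W_n$. Different walls do meet in $Y$, and for this reason we treat them one at a time. For a finite cover $Y'\to Y$ we write $W_j'=W_j\times_YY'$. This graph may be disconnected, but $\varphi'$ is injective on the whole of it, because a pullback of an embedding is an embedding.

\subsection{Partial complexes}\label{sec:partial}

\begin{definition}
Let $0\leq j\leq n$. A \emph{complex of stage $j$} is specified by:
\begin{itemize}
\item a finite cover $Y'\to Y$;
\item a finite cover $C'\to C$, except that $C'=\varnothing$ if $j=0$;
\item an isomorphism of $(a,b)$-graphs $\psi\colon\partial C'\to W_1'\sqcup\dots\sqcup W_j'$.
\end{itemize}
It is the polygonal complex obtained by attaching $C'$ to $Y'$ along $\varphi'\circ\psi$.
\end{definition}

The graph $Y$ is a complex of stage $0$. A finite cover of a complex of stage $j$ is again a complex of stage $j$, as one sees by pulling back $Y'$, $C'$ and $\psi$.

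\begin{lemma}\label{lem:stage}
Let $Z$ be a complex of stage $j$.
\begin{enumerate}[label=(\alph*)]
\item The link in $Z$ of a vertex $y\in Y'$ is obtained from $L_y$ by deleting the free germs that are not in $W_1'\sqcup\dots\sqcup W_j'$, together with their corners.
\item $Z$ is locally $\CAT(-1)$, and every subgraph of $Y'$ is locally convex in $Z$.
\item Every component of $Z$ has a virtually special hyperbolic fundamental group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The link of $y$ in $Y'$ is the set of paired germs of $L_y$. The vertices of $\partial C'$ attached to $y$ are the $\psi^{-1}(w)$, where $w$ is a free germ of $L_y$ in $W_1'\sqcup\dots\sqcup W_j'$. Each of them contributes a star to the link. Its centre is a new vertex, which we identify with $w$. Its leaves correspond to the edges of $W'$ at $w$, hence to the corners $wu$ of $L_y$, and the leaf of $wu$ is attached to $u$. So this star adds exactly the germ $w$ and its corners.

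(b) Links at vertices outside $Y'$ are the same as in the cap. By (a) and \eqref{eq:angles}, the link of $y\in Y'$ is a simple bipartite graph with edges of length $\pi/2$, so it satisfies the link condition. The ends of the edges of $Y'$ at $y$ all lie in one class of the bipartition. Any two of them are therefore at distance at least $\pi$.

(c) The fundamental groups are hyperbolic by (b). Subdivide every edge at its midpoint, and cut every face into $k$ quadrilaterals by joining its centre to the midpoints of its sides. The links of the old vertices do not change, so they are simple and bipartite. The link of the centre of a face is a cycle of length $k\geq 4$. The link of the midpoint of an edge is a complete bipartite graph $K_{2,m}$ with $m\geq 0$. No link has a cycle of length less than $4$, so the subdivision is a non-positively curved square complex. Theorem~\ref{thm:agol} applies.
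\end{proof}

\subsection{Closing the walls}\label{sec:closing}

\begin{proposition}\label{prop:step}
Let $j<n$. If there is a complex of stage $j$, then there is a complex of stage $j+1$.
\end{proposition}

\begin{proof}
Let $Z$ be a complex of stage $j$, and set $B=\varphi'(W_{j+1}')\subseteq Y'$. Since $\varphi'$ is injective on $W_{j+1}'$, the subgraph $B$ is an $(a,b)$-graph. By Lemmas~\ref{lem:cap} and~\ref{lem:stage}, we can apply Proposition~\ref{prop:covers} to the complex $Z\sqcup C$ and its subgraph $B\sqcup\partial C$. Take $N$ to be the normal core of $\Lambda_0$ in $\Lambda$.

We obtain finite covers $Z''\to Z$ and $C''\to C$ in which all components above $B$, and all components of $\partial C''$, are isomorphic to $N\backslash T$. Replacing $Z''$ and $C''$ by suitable numbers of disjoint copies, we may assume that the two numbers of components are equal.

Now $Z''$ is a complex of stage $j$ over some cover $Y''$ of $Y$. The preimage of $B$ in $Z''$ is the embedded image of $W_{j+1}''=W_{j+1}\times_YY''$. Hence there is an isomorphism of $(a,b)$-graphs $\partial C''\to W_{j+1}''$. Attaching $C''$ to $Z''$ by means of this isomorphism gives a complex of stage $j+1$.
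\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $Y$ and apply Proposition~\ref{prop:step} $n$ times. Let $X$ be a component of the resulting complex of stage $n$.

Every face of $X$ is a copy of $P$, and the gluing maps preserve types. For $1\leq i\leq k-2$, the vertices of type $i$ lie in the interior of a cover of the cap, so their link is $L_i$. Every free germ lies in one of $W_1',\dots,W_n'$. By Lemma~\ref{lem:stage}(a), the vertices of type $-1$ and $0$ therefore have links $L_{-1}$ and $L_0$. This proves the first assertion.

By Lemma~\ref{lem:stage}, the complex $X$ is locally $\CAT(-1)$, and $\pi_1(X)$ is hyperbolic and virtually special. Moreover, $X$ contains a component of $Y'$, which is locally convex and has all valences at least $2$. Thus $\pi_1(X)$ is infinite.

Finally, $\pi_1(X)$ is residually finite, so $X$ has finite connected covers of arbitrarily large injectivity radius. The faces embed in the $\CAT(-1)$ universal cover. Hence they embed in all of these covers whose injectivity radius exceeds the diameter of $P$.
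\end{proof}

\subsection{Fuchsian buildings}

Let $R$ be a compact hyperbolic $k$-gon, $k\geq 4$, with angle $\pi/m_i$ at its $i$-th vertex, where the $m_i\geq 2$ are integers. A \emph{Fuchsian building with chamber $R$} is the polygonal realization of a building whose Weyl group is the reflection group of $R$. Its links are generalized $m_i$-gons, that is, bipartite graphs of diameter $m_i$ and girth $2m_i$.

Conversely, let a simply connected complex realize a local datum in which each $L_i$ is a generalized $m_i$-gon. With its faces identified with $R$, this complex is a Fuchsian building. This is the local characterization of buildings \cite{Tit}; see \cite{GP} for the hyperbolic case.

\begin{corollary}\label{cor:buildings}
For $i\in\Z/k$, let $L_i$ be a finite thick generalized $m_i$-gon with valences $(q_i,q_{i+1})$. Then there is a Fuchsian building with chamber $R$ that realizes $(L_i)_{i\in\Z/k}$, and on which a torsion-free group acts freely and cocompactly by type-preserving automorphisms.
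\end{corollary}

\begin{proof}
If $k=4$, then some $m_i$ is at least $3$ because $R$ is hyperbolic, and the corresponding $L_i$ has no $4$-cycle. So Theorem~\ref{thm:main} gives a finite connected complex $X$ realizing the datum. Its universal cover is the required building. The group $\pi_1(X)$ is torsion-free because $X$ is aspherical.
\end{proof}

\begin{example}
Let $R$ have angles $\pi/3,\pi/4,\pi/3,\pi/4$. Let $L_0$ and $L_2$ be the incidence graphs of the projective planes over $\mathbb F_3$ and $\mathbb F_5$. Let $L_1$ be the incidence graph of the generalized quadrangle of order $(3,5)$ \cite{PT}, which is built from a hyperoval over $\mathbb F_4$. Let $L_3$ be the same graph with its two classes exchanged. This is a local datum with $(q_0,q_1,q_2,q_3)=(4,4,6,6)$. We obtain a cocompact Fuchsian building whose links come from fields of three different characteristics.
\end{example}

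\section{Links that are not bipartite}\label{sec:nonbip}

In this section $L$ is a finite connected simple $q$-regular graph with $q\geq 2$, and $m=\max(\chi,5)$, where $\chi$ is the chromatic number of $L$. Types are no longer available, so even the two halves of the complex have to be constructed with some care.

\subsection{Strips}

\begin{definition}
An \emph{$n$-strip} is a non-empty assembly on copies of $L$ that has no cycles and whose chains all have length $n$. It is \emph{oriented} if its free germs are divided into \emph{sources} and \emph{sinks} in such a way that every chain joins a source to a sink.
\end{definition}

The boundary of a strip is $q$-regular. In particular, an oriented strip has as many sources as sinks.

\begin{lemma}\label{lem:prime}
For every prime $r\geq m$ there is an $r$-strip.
\end{lemma}

\begin{proof}
Fix a proper colouring $c$ of the vertices of $L$ by $\Z/r$. Let $D$ be the group of maps $x\mapsto\pm x+y$ of $\Z/r$, and let $\rho_x\in D$ be the reflection $z\mapsto 2x-z$.

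Take one copy of $L$ for each $\alpha\in D$, and give the germ $(\alpha,v)$ the colour $\alpha(c(v))$. Leave the germs of colour $0$ free. If $(\alpha,v)$ has colour $x\neq 0$, pair it with $(\rho_x\alpha,v)$, using the identity on the edges of $L$ at $v$. The second germ is different from the first and also has colour $x$. Since $\rho_x^2=1$, this defines an assembly.

The two ends of any corner have colours $x$ and $x+\delta$ with $\delta\neq 0$. If $x+\delta\neq0$, crossing the end of that colour leads to a corner whose ends have colours $x+\delta$ and $\rho_{x+\delta}(x)=x+2\delta$. In both directions, the successive colours thus follow an arithmetic progression until they reach $0$. As $r$ is prime, every corner lies in a chain of length exactly $r$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $A$ be an $n$-strip and $A'$ an $n'$-strip, with $n,n'\geq 4$. Then there are arbitrarily large connected bipartite graphs $B$ for which $A$ and $A'$ have finite covers whose boundary components are all isomorphic to $B$.
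\end{lemma}

\begin{proof}
Since $2n\geq 8$, there is a regular hyperbolic $2n$-gon with angles $2\pi/3$. Cut it along the line through the midpoints of two opposite sides. Each half is an $(n+2)$-gon with $n$ angles equal to $2\pi/3$ and two right angles at the cut. Identify every face of $|A|$ with such a half, with the cut as its boundary side.

Since $L$ is simple, its cycles now have length at least $2\pi$. The links at the vertices of $\partial A$ are stars with edges of length $\pi/2$. Hence $|A|$ is locally $\CAT(-1)$ and $\partial A$ is locally convex. As in Lemma~\ref{lem:cap}, the components of $|A|$ have free fundamental groups. The same holds for $A'$.

Subdivide the boundary edges at their midpoints. This turns $\partial A\sqcup\partial A'$ into a $(q,2)$-graph, and we apply Proposition~\ref{prop:covers} with $\Lambda=\Z/q*\Z/2$. Here $T$ is the subdivision of a $q$-regular tree, and the elements of $\Lambda$ preserving the bipartition of that tree form a subgroup $\Lambda^+$ of index two. Since $\Lambda$ is infinite and residually finite, it has normal subgroups $N\leq\Lambda_0\cap\Lambda^+$ of arbitrarily large finite index. For such $N$, the graph $N\backslash T$ is the subdivision of a bipartite graph $B$, as required.
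\end{proof}

\begin{lemma}\label{lem:sum}
If $n$ is a sum of one or more primes, each at least $m$, then there is an oriented $n$-strip.
\end{lemma}

\begin{proof}
For a single prime, apply Lemma~\ref{lem:match} with both strips equal to the one from Lemma~\ref{lem:prime}. The resulting cover has a bipartite boundary, so it can be oriented.

Now let $A$ be an oriented $n$-strip and $A'$ an oriented $n'$-strip. After taking disjoint copies, we may assume that the number of sinks of $A$ equals the number of sources of $A'$. Pair these germs, and choose arbitrary bijections between their corners. Every chain of $A$ is then continued by exactly one chain of $A'$, and we obtain an oriented $(n+n')$-strip.
\end{proof}

\subsection{Closing the strips}

\begin{theorem}\label{thm:nonbip}
Suppose that $k$ is a sum of at least two primes, each at least $m$. Then there are arbitrarily large finite connected $(k,L)$-complexes. The hypothesis holds for every $k\geq 8m^2$.
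\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sum}, we can write $k=n+n'$ with $n,n'\geq 5$, in such a way that there are an $n$-strip $A$ and an $n'$-strip $A'$. By Lemma~\ref{lem:match}, after passing to covers and taking disjoint copies, there is an isomorphism $\partial A\to\partial A'$. We may also assume that the boundary components are as large as we wish.

This isomorphism pairs the free germs of $A$ with those of $A'$, and it gives bijections between the corners at paired germs. In the resulting assembly no germ is free. Each chain of $A$ is joined at both ends to its image in $A'$, so all cycles have length $k$. The realization is therefore a finite $(k,L)$-complex. The vertices of one component of $\partial A$ give distinct edges in one component of this complex, so that component can be made arbitrarily large.

For the last assertion, Bertrand's postulate gives primes $r<r'$ with $m\leq r<2m$ and $r'<4m$. If $k\geq 8m^2$, then $k-r\geq rr'-r\geq(r-1)(r'-1)$. Hence the positive integer $k-r$ is a sum of copies of $r$ and $r'$.
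\end{proof}

\section{Comparison and generalization}\label{sec:context}

\subsection{Comparison with other constructions}\label{sec:comparison}

Constructions from polygons of groups, such as those in \cite{Bou00,GP}, give a group that is transitive on faces. They need finite groups acting on the edges of the links, with compatible stabilizers along the sides. Reflection constructions avoid these groups, but they force each link to face a mirror copy of itself across an edge. Our complexes need neither feature. In exchange, we have no control on their symmetries, and we give no bound on their size.

Corollary~\ref{cor:buildings} produces \emph{some} building with the given links. Such a building is in general not unique \cite{GP}, so the corollary does not provide a uniform lattice on a building given in advance, such as a Kac--Moody building.

The tools of Section~\ref{sec:covers} are not new. Prescribing finite covers of a malnormal family of subgroups is a standard use of Wise's theorem. Gluing along walls one family at a time, after passing to covers, is modelled on Agol's argument \cite{Ago}. There the universal cover and a cocompact group are given, and the walls to be matched are commensurable for that reason. Here neither is known beforehand. They are replaced by the fact that all walls are covered by one biregular tree, whatever choices were made in the assemblies. The construction in Lemma~\ref{lem:prime} is a variant of the reflection construction recalled in the introduction.

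\begin{remark}
The method cannot extend to triangles in general. A finite triangle complex whose links are connected and have spectral gap greater than $1/2$ has a fundamental group with property (T) \cite{BS,Zuk}. An infinite virtually special group never has this property.

If $k=4$ and all the links contain $4$-cycles, the polygon $P$ does not exist, and the boundary groups of the cap need not be malnormal. For non-bipartite $L$, an $n$-strip requires an independent set containing at least a fraction $1/n$ of the vertices of $L$. So strips alone cannot give a bound in Theorem~\ref{thm:C} that is independent of $L$. We do not know whether finite complexes always exist in these last two cases.
\end{remark}

\subsection{Generalization of the main theorem}

The proof of Theorem~\ref{thm:main} never uses that two vertices of the same type have isomorphic links. This gives the following statement.

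\begin{theorem}
Let $k\geq 5$. For $i\in\Z/k$, let $q_i\geq 2$ and let $\mathcal L_i$ be a finite non-empty set of finite connected simple $(q_i,q_{i+1})$-graphs. Then there is a finite connected complex of $k$-gons, with types as before, in which the links of the vertices of type $i$ are exactly the members of $\mathcal L_i$.
\end{theorem}

\begin{proof}
Run the construction of Section~\ref{sec:main} with $L_i$ replaced by the disjoint union of the members of $\mathcal L_i$, its components being the pieces. We only need to avoid discarding pieces when we choose the connected complexes $C$ and $Y$.

Joining $L_i$ to $L_{i+1}$ defines a bipartite graph on the pieces of these two types. All its valences are at least $2$, so each of its components contains a cycle. If it is disconnected, choose edges lying on cycles in two different components and exchange their ends of type $i+1$. This merges the two components. Repeating the operation, we can make each of these bipartite graphs connected. Then $C$ and $Y$ are connected and contain all the pieces.

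The rest of the proof is unchanged. A component of the complex of stage $n$ contains a cover of $Y$ and the interior of a cover of $C$. Hence every member of every $\mathcal L_i$ occurs in it as a link.
\end{proof}

\end{document}
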